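\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Xo}{\mathcal{C}^{\mathrm{ord}}(F)}
\newcommand{\lr}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title[Presentation by stabilizers of curves]
{A short proof of the presentation for the mapping class group of a
non-orientable surface by stabilizers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Szepietowski showed that the mapping class group of a non-sporadic
non-orientable surface can be presented in terms of stabilizers of
curves. The main step is to prove that, in the presentation given by
Brown's theorem, the triangle relations eliminate all the edge
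generators. We give a short proof of this for every non-sporadic
surface, without classifying the orbits of simplices of the complex of
curves.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Hatcher and Thurston \cite{HT}, actions on simply
connected complexes have been the main source of presentations for
mapping class groups. For orientable surfaces this method led to the
presentations of Wajnryb \cite{W} and Gervais \cite{G}. Benvenuti
\cite{B} and Hirose \cite{Hir} later carried it out with variants of
the complex of curves.

Szepietowski \cite{Sz} extended Benvenuti's approach to the
non-orientable surface $F=F_g^n$ of genus $g$ with $n$ boundary
components. If $F$ is not sporadic, theorems of Ivanov \cite{I} and
Brown \cite{Br} give a presentation for the mapping class group
$\M(F)$. Its generators are those of the vertex stabilizers, together
with one symbol for each orbit of edges. The main result of \cite{Sz}
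(Theorems 6.4 and 6.10 there) is that, for a suitable maximal tree in
the orbit space, every edge is {\it determinable}: its symbol can be
eliminated by successive use of triangle relations. The proof rests on
a classification of the orbits of simplices. It builds separate trees
for $g\ge4$, $g=3$, $g=2$ and $g=1$, and examines fifteen classes of
edges, most of them with subcases. The method was used in
\cite{Sz4,PS} to find explicit presentations for $n\le1$, which were
extended to all $n$ in \cite{KO}. We know of no other proof of the
general theorem.

Here we prove the same result (Theorems \ref{determinable} and
\ref{reduced}) by a shorter argument. For $n\ge2$ we fix two boundary
curves $c_1,c_2$ and call a family of curves {\it free} if it does not
separate them. Such a family misses a pair of pants containing $c_1$
and $c_2$. These pairs of pants form only two orbits, whatever the
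genus, so the free part of the orbit space is a union of two cones. Its
edges are determinable because the cones have connected intersection.
For $n\le1$ we let ``free'' mean non-separating, and there are only
three types of free curves. One argument then passes from the free
edges to all edges, for every $g$ and $n$.

As in \cite{Sz}, we quote the theorems of Ivanov and Brown. Beyond these
the proof needs only elementary surface topology, and it uses no result
of \cite{Sz}. The ordered complex and the scheme of eliminating edges
by triangles come from \cite{B,Sz}. Three further ideas appear in
\cite{Sz}: the tree edges that we choose between non-separating curves
when $n\le1$, the comparison of curves on opposite sides of a
separating curve, and the use of a one-sided curve for an edge with two
separating ends. Complexes of non-separating families are used in
\cite{Hir,PS}. Our cones are analogous to the contractible locus of
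repeated markings in tropical moduli spaces \cite{CGP}; see also
\cite{ACP}, where contractible loci are used to prove simple
connectivity.

Section \ref{defs} fixes the notation, and Section \ref{curves}
contains two elementary lemmas on curves. In Section \ref{pre} we
state Brown's presentation, construct the tree and deduce the reduced
presentation.

\section{\label{defs}Basic definitions}

Surfaces are smooth and compact. A {\it curve} is an unoriented simple
closed curve in the interior of a surface. If $A$ is a family of
disjoint curves in $N$, then $N_A$ is the complement of an open regular
neighborhood of $A$. The {\it Euler genus} of a connected surface $N$
with $k$ boundary components is $\gamma(N)=2-\chi(N)-k$. It drops by
$1$ when $N$ is cut along a one-sided curve, and by $2$ when $N$ is cut
along a two-sided non-separating curve. The surface $N$ contains a
non-separating curve if $\gamma(N)\ge1$, and a two-sided one if
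$\gamma(N)\ge2$.

Let $c,c'$ be two oriented boundary curves of a connected surface $N$.
A {\it pants curve about $c,c'$} is a curve which bounds a pair of
pants $P\subset N$ together with $c$ and $c'$. A regular neighborhood
of $c$, $c'$ and an arc joining them provides one. Its {\it sign} is
$+$ if $c$ and $c'$ induce the same orientation of $P$, and $-$
otherwise. The complement of $P$ is connected, has Euler characteristic
$\chi(N)+1$, and is orientable if and only if $N$ is. If $N$ is
orientable, then all pants curves about $c,c'$ have the same sign.

\medskip

Throughout, $F=F_g^n$ is the connected non-orientable surface of genus
$g$ with oriented boundary curves $c_1,\dots,c_n$. Its {\it mapping
class group} $\M(F)$ consists of the diffeomorphisms fixing $\partial
F$ pointwise, up to isotopy. The surface is {\it sporadic} if $g\le3$
and $g+n\le5$. We always assume that $F$ is not sporadic. Since
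$\chi(F)=2-g-n$, this means that
\begin{equation}\label{range}
n\ge2\ \text{ and }\ \chi(F)\le-4,\qquad\text{or}\qquad
n\le1\ \text{ and }\ g\ge4.
\end{equation}

A curve is {\it generic} if it bounds neither a disc nor a M\"obius
strip and is not isotopic to a boundary curve. The vertices of the
{\it complex of curves} $\C(F)$ are the isotopy classes of generic
curves. Distinct vertices span a simplex if they have disjoint
representatives. We identify a simplex with a family of such
representatives, and write $ab$ for an edge and $abc$ for a triangle.

Disjoint isotopic generic curves cobound an annulus \cite{E}. This
gives the standard criterion: a family $A$ of disjoint curves is a
simplex if and only if every component of $F_A$ has negative Euler
characteristic. In particular, a simplex $A$ can be enlarged by any
non-separating curve of a component $N$ of $F_A$, and by any pants
curve of $N$ if $\chi(N)\le-2$. We use this without further comment.

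\section{\label{curves}Two lemmas about simple closed curves}

We need the classification of surfaces in the following form.
\begin{itemize}
\item[(E)] Let $N,N'$ be connected surfaces with $\chi(N)=\chi(N')$. A
diffeomorphism $f\colon\partial N\to\partial N'$ extends to a
diffeomorphism $N\to N'$ if both surfaces are non-orientable, or if
both are oriented and $f$ preserves the induced orientations.
\end{itemize}
There is no condition on $f$ in the first case, because sliding a
boundary component around a one-sided loop reverses it (cf.\
\cite{K}).

\begin{lemma}\label{change}
Let $a,b$ be curves in a connected surface $N$. In each of the
following cases some diffeomorphism of $N$ fixes $\partial N$ pointwise
and takes $a$ to $b$:
\begin{itemize}
\item[(i)] $N$ is orientable and $a,b$ are non-separating;
\item[(ii)] $N_a,N_b$ are connected and non-orientable, and $a,b$ are
both one-sided or both two-sided;
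\item[(iii)] $a,b$ are pants curves about $c,c'$ of the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii) choose a diffeomorphism between regular neighborhoods
of the curves, taking $a$ to $b$ and preserving orientation in case
(i). In (iii) extend the identity of $c\cup c'$ to a diffeomorphism
between the two pairs of pants. This is possible because the signs
agree, and the extension preserves orientation if $N$ is orientable. In
each case apply (E) to the complements, with the identity on
$\partial N$.
\end{proof}

When $N$ is a component of $F_A$, such a diffeomorphism extends by the
identity to an element of $\M(F)$ fixing the curves of $A$.

\begin{lemma}\label{exist}
Let $N$ be connected and non-orientable.
\begin{itemize}
\item[(i)] For any two boundary curves $c,c'$ there is a curve $m$
which cuts off a subsurface $M\cong F_1^3$ with boundary
$c\cup c'\cup m$. The subsurface $M$ contains pants curves about $c,c'$
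of both signs. The other side of $m$ has Euler characteristic
$\chi(N)+2$ and Euler genus $\gamma(N)-1$.
\item[(ii)] If $a$ is a non-separating curve of a connected orientable
subsurface of $N$, then $N_a$ is connected and non-orientable.
\item[(iii)] If $A$ consists of two-sided curves and $N_A$ is
connected, then there is a curve $w$ in $N_A$ such that a loop in $N$
is one-sided if and only if it crosses $w$ an odd number of times.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Join a pair of pants containing $c,c'$ by a band to a M\"obius
strip in its complement. By (E), the resulting surface $M$ has a
diffeomorphism which fixes $c$ and reverses $c'$, so both signs occur.

(ii) The curve $a$ lies in a one-holed torus, which it does not
separate. The complement of this torus is non-orientable, since $N$ is.

(iii) Orient annular neighborhoods of the curves of $A$ and of
$\partial N$. Triangulate the rest of $N$ and orient the triangles
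arbitrarily. The edges along which the orientations disagree form a
cycle mod $2$ with the required crossing property. Resolve it at the
vertices into disjoint curves, and join these by bands in the connected
surface $N\setminus A$. This gives one curve in the same homology class
mod $2$.
\end{proof}

\section{\label{pre}The presentation for $\M(F)$}

\begin{theorem}[Ivanov \cite{I}]\label{ivanov}
If $F$ is not sporadic, then $\C(F)$ is simply connected.
\end{theorem}

The {\it ordered complex of curves} $\Xo$ of \cite{B} has one simplex
$\lr{a_0,\dots,a_r}$ for each ordering of the vertices of each simplex
of $\C(F)$. Faces are obtained by deleting entries. The second
assertion of the next lemma is due to Benvenuti in the orientable case.

\begin{lemma}\label{ord}
Every edge of $\C(F)$ lies in a triangle, and $\Xo$ is simply
connected.
\end{lemma}

\begin{proof}
If $ab$ lies in no triangle, then $F_{ab}$ consists of $g+n-2$ pairs of
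pants. Counting boundary curves gives $3(g+n-2)\le n+4$, contrary to
(\ref{range}).

For a triangle $abc$, the cells $\lr{a,b,c}$ and $\lr{b,a,c}$ show that
the loop formed by $\lr{a,b}$ and $\lr{b,a}$ is null-homotopic. Fix a
total order on the vertices. Every edge loop can then be homotoped into
the subcomplex of increasing simplices, which is a copy of $\C(F)$.
\end{proof}

Let $X=\Xo/\M(F)$, with projection $p\colon\Xo\to X$, and let $X^r$ be
the set of $r$-cells of $X$. The action preserves the directions of
edges, so an edge $e$ of either complex has an initial vertex $i(e)$
and a terminal vertex $t(e)$. We keep the notation of \cite{Sz} for the
data in Brown's theorem.
\begin{itemize}
\item[(a)] $\T$ is a maximal tree in the $1$-skeleton of $X$.
\item[(b)] $s(v)$ and $s(e)$ are lifts of $v\in X^0$ and $e\in X^1$,
with stabilizers $S_v$ and $S_e$. The edge $s(e)$ starts at $s(i(e))$,
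and it ends at $s(t(e))$ if $e\in\T$.
\item[(c)] $g_e\in\M(F)$ takes $s(t(e))$ to $t(s(e))$, and $g_e=1$ if
$e\in\T$. Thus there are an inclusion $i_e\colon S_e\to S_{i(e)}$ and a
map $c_e\colon S_e\to S_{t(e)}$, $c_e(h)=g_e^{-1}hg_e$.
\item[(d)] Each $\tau\in X^2$, with sides $e\colon u\to v$,
$f\colon v\to w$ and $k\colon u\to w$, has a chosen lift $\lr{x,y,z}$
with $x=s(u)$. Elements $h_1,h_\tau\in S_u$ and $h_2\in S_v$ are chosen
so that $h_1s(e)=\lr{x,y}$, $h_1g_eh_2s(f)=\lr{y,z}$ and
$h_\tau s(k)=\lr{x,z}$. Then there is $h_3\in S_w$ with
\begin{equation}\label{trirel}
h_1g_eh_2g_fh_3g_k^{-1}=h_\tau .
\end{equation}
\end{itemize}
By Lemma \ref{ord}, Brown's theorem on actions on simply connected
complexes applies, and it reads as follows.

\begin{theorem}[Brown \cite{Br}]\label{brown}
Let $S_v=\lr{G_v\mid R_v}$ for $v\in X^0$, and let $G_e$ generate $S_e$
for $e\in X^1$. Then $\M(F)$ is presented by the generators
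$\bigcup_vG_v\cup\{g_e\mid e\in X^1\}$, the relations $\bigcup_vR_v$,
and the relations
\begin{itemize}
\item[$R^{(1)}$:] $g_e=1$ for $e\in\T$;
\item[$R^{(2)}$:] $g_e^{-1}i_e(h)g_e=c_e(h)$ for $e\in X^1$ and
$h\in G_e$;
\item[$R^{(3)}$:] the relation {\rm(\ref{trirel})} for each
$\tau\in X^2$.
\end{itemize}
Here elements of $S_v$ are written as words in $G_v$.
\end{theorem}

For a tree $\T$ in $X$, maximal or not, the {\it determinable} edges
are defined recursively. The edges of $\T$ are determinable, and once
two of the three sides of a triangle of $X$ are determinable, so is the
third.

\begin{theorem}[Szepietowski]\label{determinable}
If $F$ is not sporadic, then $X$ has a maximal tree for which every
edge is determinable.
\end{theorem}

We shall work in $\C(F)$. Call an edge $ab$ {\it settled} if at least
one of $p\lr{a,b}$ and $p\lr{b,a}$ is determinable. This depends only
on the orbit of $ab$.

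\begin{lemma}\label{rule}
If two edges of a triangle of $\C(F)$ are settled, then $p\lr{a,b}$ is
determinable for all distinct vertices $a,b$ of that triangle. In
particular, the third edge is settled.
\end{lemma}

\begin{proof}
Any directions on two edges of a triangle are compatible with some
ordering of its vertices. Hence there is an ordering for which two
sides, and therefore all three, are determinable. Interchanging two
consecutive vertices changes only one side, so it preserves this
property. Such interchanges produce all six orderings.
\end{proof}

Every edge lies in a triangle, so it is enough to find a maximal tree
for which all edges are settled. We grow the tree from one vertex. If
exactly one end of an edge $ab$ projects to the current tree, then to
{\it attach} the other end by $ab$ means to add $p\lr{a,b}$ to the
tree. Settled edges stay settled as the tree grows.

Call a simplex $A$ {\it free} if
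\begin{itemize}
\item $c_1$ and $c_2$ lie in the same component of $F_A$, when $n\ge2$;
\item $F_A$ is connected, when $n\le1$.
\end{itemize}
Faces of free simplices are free, and so are all non-separating curves.

\begin{lemma}\label{free}
There is a tree in $X$ whose vertices are the orbits of the free
vertices and for which every free edge is settled.
\end{lemma}

\begin{proof}
{\bf Construction of the tree for $n\ge2$.} Pants curves are taken
about $c_1,c_2$ unless we say otherwise. They are free vertices, and by
Lemmas \ref{change}(iii) and \ref{exist}(i) they form two orbits $v_+$
and $v_-$, distinguished by sign. A neighbor of a pants curve lies
outside its pair of pants, so no two pants curves are adjacent.

Let $A$ be a free simplex containing no pants curve, and let $N(A)$ be
the component of $F_A$ containing $c_1$ and $c_2$. It has at least
three boundary curves and is not a pair of pants. Thus
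$\chi(N(A))\le-2$, and every pants curve of $N(A)$ enlarges $A$. Call
$A$ {\it twisted} if $N(A)$ is non-orientable; then both signs occur in
$N(A)$. If $A=b$ is a vertex and the sign $\varepsilon$ occurs in
$N(b)$, then by Lemma \ref{change}(iii) the edges joining $b$ to pants
curves of sign $\varepsilon$ lie in a single orbit $E_\varepsilon(b)$.

Start the tree at $v_+$, and attach by $E_+(b)$ each orbit of vertices
$b$ for which $E_+(b)$ is defined. Next attach $v_-$ by $E_-(b_0)$ for
one twisted vertex $b_0$, such as the curve $m$ of Lemma
\ref{exist}(i). Finally attach the remaining orbits of free vertices
$b$ by $E_-(b)$.

A free edge either has a pants curve as an end or spans a triangle with
one. So it suffices to settle all the orbits $E_\varepsilon(b)$, and
only the $E_-(b)$ with $b$ twisted remain. A twisted edge $ab$ spans
triangles with pants curves of both signs. The positive one shows that
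$ab$ is settled. The negative one then shows that $E_-(a)$ is settled
if and only if $E_-(b)$ is. Let $\sim$ be the equivalence relation on
twisted vertices generated by the twisted edges and the action of
$\M(F)$. Since $E_-(b_0)$ is settled, we need only show that $\sim$ has
a single class.

Let $b$ be twisted. Choose $M\subset N(b)$ with boundary
$c_1\cup c_2\cup m$ as in Lemma \ref{exist}(i), and let $F'$ be the
other side of $m$ in $F$. Then $\chi(F')\le-2$ and $\gamma(F')=g-1$,
and $m$ is a twisted vertex. A generic curve $a$ of $F$ lying in $F'$
is isotopic to $m$ or spans a twisted edge with it. Hence
$a\sim m\sim b$ for every such $a$.

If $g\ge2$, take $a$ non-separating in $F'$: one-sided if $g=2$, and
two-sided if $g\ge3$. Since $F_a$ contains $M$, Lemma \ref{change}(ii)
shows that the orbit of $a$ does not depend on $b$.

If $g=1$, then $n\ge5$. Take pants curves $y$ about $c_3,c_4$ and $z$
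about $c_4,c_5$ in $F'$. We have $b\sim y$, and the orbit of $y$ is
determined by its sign. To connect the two signs, use (E) to find a
diffeomorphism $h$ of $F$ which reverses $c_3$ and fixes the other
boundary curves. Then $h(y)\sim h(z)$, as both lie outside $h(M)$.
Since $h(z)$ has the same sign as $z$, we get
$y\sim z\sim h(z)\sim h(y)$, and $y$, $h(y)$ have opposite signs.

\medskip

{\bf Construction of the tree for $n\le1$.} Now $g\ge4$. A free vertex
$a$ belongs to one of three sets: $W$, if $F_a$ is orientable; $Q$, if
$F_a$ is non-orientable and $a$ is two-sided; $R$, if $F_a$ is
non-orientable and $a$ is one-sided. By Lemma \ref{change}(ii), $Q$ is
a single orbit. We start the tree there.

Let $w\in W$, so that $\gamma(F_w)\ge2$. The free edges at $w$ join it
to the non-separating curves of $F_w$. These curves belong to $Q$ by
Lemma \ref{exist}(ii), and the edges lie in one orbit by Lemma
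\ref{change}(i). Attaching $w$ by one of them settles all free edges at
$w$. We do this for each orbit in $W$.

For a free edge $qq'$ with both ends in $Q$, take $w$ from Lemma
\ref{exist}(iii). A one-sided loop in $F_q$ crosses $w$ an odd number
of times, so $w$ does not separate $F_q$; the same holds for $q'$. Thus
$qw$ and $q'w$ are free edges. Moreover $w\in W$, since $F_w$ contains
no one-sided loop. The triangle $qq'w$ settles $qq'$.

Let $r\in R$. The non-orientable surface $F_r$ has genus at least $3$,
so it contains a two-sided curve $q$ with $F_{rq}$ connected and
non-orientable. Then $q\in Q$, and by Lemma \ref{change}(ii) all such
edges $rq$ lie in one orbit. Attach $r$ by one of them. For any other
free edge $rq$ with $q\in Q$, the surface $F_{rq}$ is orientable of
Euler genus $g-3>0$. Let $q'$ be a non-separating curve in it. By Lemma
\ref{exist}(ii), $F_{rq'}$ is connected and non-orientable. So $rq'$
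and $qq'$ are already settled, and hence so is $rq$.

It remains to treat an edge $rr'$ with both ends in $R$. The connected
surface $F_{rr'}$ has Euler genus $g-2\ge2$, so it contains a two-sided
non-separating curve $q$. As $q$ misses $r$, it belongs to $Q$, and the
triangle $rr'q$ settles $rr'$.
\end{proof}

\begin{lemma}\label{nonfree}
Suppose that all free edges are settled, and let $b$ be a vertex which
is not free. Then $b$ has a free neighbor. If one edge joining $b$ to a
free vertex is settled, then all such edges are settled.
\end{lemma}

\begin{proof}
For free neighbors $a,a'$ of $b$, write $a\approx a'$ if $ab$ and $a'b$
are both settled or both unsettled. This holds if $aa'b$ is a triangle
with $aa'$ free, and also if an element of $\M(F)$ fixes $b$ and takes
$a$ to $a'$.

The curve $b$ cuts $F$ into two surfaces $N_1$ and $N_2$, where
$c_i\subset N_i$ if $n\ge2$. A neighbor of $b$ in $N_i$ is free exactly
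when it does not separate $b$ from $c_i$ in $N_i$ (for $n\ge2$), or
does not separate $N_i$ (for $n\le1$). Therefore free neighbors on
opposite sides of $b$ span a free edge. Unless $N_i$ is a pair of
pants, it contains a free neighbor. Indeed, if $\gamma(N_i)>0$, take a
non-separating curve. Otherwise $N_i$ has at least four boundary
curves, and we take a pants curve about two of them other than $b$ and
$c_i$. This proves the lemma when neither side is a pair of pants.

Suppose that $N_1$, say, is a pair of pants. Then $n\ge2$, and $N_2$ is
non-orientable, has $\chi(N_2)\le-3$ and contains all neighbors of $b$.
A free neighbor $a$ misses an arc from $b$ to $c_2$ in $N_2$. So $a$ is
equal, or joined by a free edge, to a pants curve $x$ about $b,c_2$,
and $a\approx x$. Orient $b$. By Lemma \ref{change}(iii), such pants
curves of the same sign are $\approx$-equivalent. Now apply Lemma
\ref{exist}(i) to $N_2$ and $b,c_2$. Since $\chi(N_2)+2<0$, the curve
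$m$ is a free neighbor of $b$. It is joined by free edges to pants
curves of both signs in $M$. Hence $\approx$ has a single class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{determinable}]
Take the tree of Lemma \ref{free}, and attach each orbit of non-free
vertices by any edge to a free vertex. The result is a maximal tree. By
Lemmas \ref{free} and \ref{nonfree}, the free edges and the edges with
exactly one free end are settled. Let $ab$ be any other edge.

Suppose that $F_{ab}$ contains a one-sided curve $c$. Cutting along $c$
disconnects nothing. Thus $ac$ is free if $a$ is free, and otherwise it
has exactly one free end. The same holds for $bc$, so $abc$ settles
$ab$.

Suppose now that all components of $F_{ab}$ are orientable. Since $F$
is non-orientable, $a$ and $b$ are not both separating. So one of them
is free, and by the choice of $ab$ both are free while $ab$ is not. It
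follows that $F_{ab}$ has two components $N_1$, $N_2$, each adjacent to
both $a$ and $b$, with $c_i\subset N_i$ if $n\ge2$. They are not both
pairs of pants, because $F\ne F_2^2$. Say $N_1$ is not. Being
orientable with at least two boundary curves, it has $\chi(N_1)\le-2$.
Let $c$ be a pants curve about $a,b$ in $N_1$. It separates $F$, and it
separates $c_1$ from $c_2$ if $n\ge2$. Hence each of $ac$ and $bc$ has
exactly one free end, and $abc$ settles $ab$.
\end{proof}

The reduced presentation now follows.

\begin{theorem}[Szepietowski]\label{reduced}
Let $F$ be non-sporadic, and let $\T$ be a tree as in Theorem
\ref{determinable}. Then the relations $R^{(1)}$ and $R^{(3)}$ express
each $g_e$ as a word in $\bigcup_vG_v$, and
$$\M(F)=\Big\langle\,\bigcup_{v\in X^0}G_v\ \Big|\
\bigcup_{v\in X^0}R_v\cup\widetilde{R^{(2)}}\cup\widetilde{R^{(3)}}
\,\Big\rangle,$$
where $\widetilde{R^{(i)}}$ is $R^{(i)}$ with these words in place of
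the symbols $g_e$.
\end{theorem}

\begin{proof}
In Theorem \ref{brown}, use $R^{(1)}$ to remove the $g_e$ with
$e\in\T$. Take the other edges in an order in which they become
determinable. The relation (\ref{trirel}) of the triangle which
determines $e$ contains $g_e$ exactly once, and its other edge symbols
have already been removed. A Tietze transformation therefore removes
$g_e$.
\end{proof}

\begin{rem}
The complex $X$ is finite. For a simplex $A$, the components of $F_A$
have negative Euler characteristics with sum $\chi(F)$. So there are
finitely many possibilities for $F_A$ and, up to isotopy, for the
gluing and labelling of its boundary curves. These data determine the
orbit of $A$. The presentation is thus finite whenever the sets $G_v$,
$R_v$ and $G_e$ are. To compute such sets recursively, one can use two
separate results of \cite{Sz}: the description of stabilizers in terms
of cut surfaces (Section 4 there) and the presentations for sporadic
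surfaces (Section 7). Neither is needed for Theorems
\ref{determinable} and \ref{reduced}, and we do not reprove them.
\end{rem}

\end{document}
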